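# Instability of solitary waves in the nonlinear Dirac equation with energy-critical and energy-supercritical self-interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary waves of the Soler model with nonlinearity $f(s)=s^k$ are known to be linearly unstable for frequencies $\omega$ near the mass $m$ when $2/n<k<2/(n-2)$. We remove the upper bound on $k$ in dimensions $3\le n\le 6$. One frequency interval serves for all ground states and all nonlinearities with $sf'(s)\ge 2f(s)/(n-2)>0$. Above the critical power, the unstable eigenvalue stays away from zero as $\omega\to m$. At the critical power we find its order in every dimension $n\ge3$; for the quintic model in three dimensions it is $(m-\omega)^{1/3}$. For large powers in three dimensions, we prove instability on the explicit interval $20m/21\le\omega<m$. Finally, for smooth nonlinearities these waves are shown to be orbitally unstable.

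## 1 Introduction

The Soler model [3] is the nonlinear Dirac equation (NLD) with scalar self-interaction. Cazenave and Vázquez [4] showed that in three dimensions it has solitary waves at every frequency $\omega\in(0,m)$, however fast the nonlinearity grows. The nonlinear Schrödinger equation (NLS) behaves differently: its solitary waves cease to exist at the energy-critical power $k_*=2/(n-2)$.

Stability is harder to decide than existence, since the energy of the Dirac field is indefinite. Collisions of eigenvalues at the origin were characterized in [8]. In one dimension, unstable real eigenvalues were excluded on a range of frequencies in [9]. In three dimensions, the spectral problem was reduced to radial ones in [10]. The proofs of linear stability or instability in higher dimensions concern small waves which bifurcate from NLS ground states as $\omega\to m$ [5, 6, 7].

The basic instability theorem is due to Comech, Guan and Gustafson [2], and appears as Theorem 2 in the survey [1]. For $k>2/n$, and $k<2$ if $n=3$, it gives a positive eigenvalue $\lambda_\omega=O(m-\omega)$ when $\omega$ is close to $m$. Its extension to real $k\in(2/n,k_*)$ is noted in [1, 2]. The method requires $k<k_*$, because otherwise there is no NLS wave to perturb. In three dimensions it thus reaches only one integer power, although the computations in [11] and [1, Section 5.3] indicate instability for higher powers too. To our knowledge, no proof has been given for any $k\ge k_*$.

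Our aim is to treat this range. We prove the following.

- For $3\le n\le6$ and $k\ge k_*$, all ground states are linearly unstable on an interval $(\omega_1,m)$ which does not depend on the nonlinearity. If $k>k_*$, the growth rate is bounded below (Theorem 1). Together with the subcritical result, this covers every power $k>2/n$ in these dimensions.
- For $k=k_*$, instability holds in every dimension $n\ge3$, and we find the order of the growth rate (Theorem 2).
- For $n=3$ and large $k$, the unstable interval contains $[20m/21,m)$ (Theorem 3).
- For smooth nonlinearities, these instabilities are also orbital (Theorem 4).

The closest precedent concerns the double-power NLS. Moroz and Muratov [12] found the subcritical, critical and supercritical limits of its ground states at the edge of the spectrum. Lewin and Rota Nodari [13] determined the slope of the charge there, and the restriction $n\le6$ appears in their supercritical result as well. The passage from that slope to instability relies on a finite Morse index, which the Dirac problem lacks. We use instead the Birman–Schwinger principle and reduce instability to the failure of a scalar Poincaré inequality.

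Section 2 introduces the model and its linearization. Section 3 contains the estimates on solitary waves. The instability criterion and the main theorem are proved in Section 4, and critical and large powers are studied in Section 5. Section 6 deals with the nonlinear dynamics, and Section 7 lists what remains open.

## 2 The Soler model and its linearization

### 2.1 The model

Let $n\ge3$. We consider
$$
i\partial_t\psi=-i\boldsymbol\alpha\cdot\nabla\psi+m\beta\psi-f(\psi^*\beta\psi)\beta\psi,\qquad x\in\mathbb R^n. \tag{1}
$$
Denote by $\mathcal F_k$ the class of $f\in C[0,\infty)\cap C^1(0,\infty)$ such that
$$
sf'(s)\ge kf(s)>0\quad(s>0),\qquad \lim_{s\to0}sf'(s)=0 .
$$
For such $f$, the ratio $f(s)/s^k$ is nondecreasing, and $F(s):=\int_0^sf\le sf(s)/(k+1)$. The class is invariant under $f\mapsto c_1f(c_2\,\cdot)$ with $c_1,c_2>0$, so we set $m=1$. For $\omega\in(0,1)$ we write
$$
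d=n-2,\qquad \nu=n-1,\qquad k_*=2/d,\qquad \varepsilon=\sqrt{1-\omega^2},\qquad \ell=2\omega/\nu .
$$

Fix a unit vector $e$ with $\beta e=e$, and let $r=|x|$. The spinors $p(r)e+iq(r)\,r^{-1}(\boldsymbol\alpha\cdot x)e$ with complex $p,q$ form the *Wakano class*, which is invariant under (1). We identify them with pairs $(p,q)$. Inner products are taken in $L^2(d\mu)$, $d\mu=r^\nu dr$.

A solitary wave $\phi e^{-i\omega t}$ with real $\phi=(v,u)$ satisfies
$$
v'=-(1+\omega-S)u,\qquad (r^\nu u)'=r^\nu(S-1+\omega)v, \tag{2}
$$
where
$$
S=f(\tau),\qquad \tau=v^2-u^2 .
$$
We also put $\rho=v^2+u^2$. A *ground state* is a $C^1$ solution on $[0,\infty)$ with $v(0)>0=u(0)$, $0<u<v$ for $r>0$, and $v\to0$ at infinity. We will not need its uniqueness.

### 2.2 The linearization

In the Wakano class, the linearization at a ground state is
$$
\mathcal A_\omega=\begin{bmatrix}0&L\\-L+B^*B&0\end{bmatrix},\qquad
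L=\begin{pmatrix}1-\omega-S&\partial_r+\nu/r\\-\partial_r&-1-\omega+S\end{pmatrix},
$$
where
$$
B\xi=\sqrt{2f'(\tau)}\,(v\xi_1-u\xi_2),\qquad BB^*=2f'(\tau)\rho .
$$
In the notation of [1], $L=L_-$ and $L-B^*B=L_+$. The operator $L$ is self-adjoint on the $H^1$ spinors of the class. Its essential spectrum is $\mathbb R\setminus(-1-\omega,1-\omega)$, and its kernel is spanned by $\phi$.

If $(\xi,\eta)$ is an eigenvector of $\mathcal A_\omega$ for $\lambda$, then $(\xi,-\eta)$ is one for $-\lambda$. A positive eigenvalue of $\mathcal A_\omega$ is an eigenvalue of the full linearization, so it makes the wave linearly unstable. We denote the largest one by $\lambda_\omega$.

## 3 Solitary waves: existence and a priori bounds

Put $w=u/v$ and $X=(1+\omega)rw$. System (2) gives
$$
w'+\frac{\nu w}{r}=S(1-w^2)-(1-\omega)+(1+\omega)w^2,\qquad
(\log\tau)'=\frac{2\nu w\,(w-\ell r)}{r(1-w^2)}, \tag{3}
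$$
$$
rX'=Y-X(d-X)-\varepsilon^2r^2,\qquad Y:=(1+\omega)r^2S(1-w^2). \tag{4}
$$
The function $H=(1+\omega)u^2-(1-\omega)v^2+F(\tau)$ satisfies
$$
H'=-2\nu(1+\omega-S)u^2/r. \tag{5}
$$

Let $T$ be the positive root of
$$
(1+\omega)T=\varepsilon+d\ell/T .
$$
We only consider frequencies with $T<1$. This holds for all $\omega\in(0,1)$ if $n=3$. It holds near $\omega=1$ in any dimension, since $T^2\to d/\nu$.

### 3.1 Bounds independent of the nonlinearity

For $r<1/\ell$, define
$$
S_b(r)=1+\omega+\frac{\ell}{1-\ell^2r^2}.
$$

**Lemma 1.** *Let $f\in\mathcal F_{k_*}$. Let $(v,u)$ solve (2) with $v(0)>0=u(0)$, on the maximal interval $[0,r_{\max})$ where $\tau>0$.*

*(a) Suppose $w>0$ on $(0,\bar r)$. There is $r_1\le\min(\bar r,1/\ell)$ such that $w\ge\ell r$ on $(0,r_1)$ and $w<\ell r$ on $(r_1,\bar r)$. Thus $\tau$ is nondecreasing before $r_1$ and decreasing after it. If $r_1>0$, then $S(0)>1$. If $r_1<\bar r$, then $w(r_1)=\ell r_1$ and $S(r_1)\le S_b(r_1)$.*

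*(b) If $X>d+\varepsilon r$ at some point, this inequality persists and $r_{\max}<\infty$.*

*(c) If $w>0$ on $(0,r_0]$ and $w(r_0)>T$, then $w>0$ on $(0,r_{\max})$ and $r_{\max}<\infty$.*

*Proof.* (a) The function $p=w-\ell r$ is negative for $r\ge1/\ell$. For $r<1/\ell$, (3) gives
$$
p'+\Big[\frac\nu r+(w+\ell r)(S-1-\omega)\Big]p=(1-\ell^2r^2)(S-S_b).
$$
Hence $(Gp)'$ has the sign of $S-S_b$, for a positive integrating factor $G$.

On a component of $\{p<0\}$, $\tau$ decreases, so $S-S_b$ decreases. It is negative at points arbitrarily close to the left endpoint, where $p=0$, and hence throughout. So $Gp$ decreases and $p$ cannot return to zero. Therefore $\{p<0\}=(r_1,\bar r)$, and $S(r_1)\le S_b(r_1)$ if this set is nonempty. If $r_1>0$, the same equation forces $S(0)\ge S_b(0)>1$.

(b) Let $Z=X-d-\varepsilon r$. By (4),
$$
rZ'\ge Z^2+(d+2\varepsilon r)Z+(d-1)\varepsilon r .
$$
Once positive, $Z$ increases and cannot exist globally.

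(c) Choose $r_2<r_0$ with $w_2:=w(r_2)>T$ and $w'(r_2)>0$. By the definition of $T$, part (b) applies at any point where $w\ge w_2$ and $r\ge w_2/\ell$. It is therefore enough to show that $w$ does not return to $w_2$ on $(r_2,w_2/\ell]$.

At a first return $r_3$ we would have $w\ge\ell r$ on $[r_2,r_3]$, hence $S(r_3)\ge S(r_2)$. Then (3) gives $w'(r_3)>w'(r_2)>0$, which is impossible. ∎

Consequently, every ground state satisfies
$$
w\le T,\qquad X\le d+\varepsilon r,\qquad S\le S^*:=1+\omega+\frac{\ell}{1-T^2},\qquad w\le\frac{(S^*+2)\,r}{n}. \tag{6}
$$
The last bound follows by integrating (3). In particular, $\rho/\tau$ and $(\log\tau)'$ are bounded independently of $f$.

At infinity, $w'=(1+\omega)w^2-(1-\omega)+o(1)$. Together with $w>0$ and (6), this implies $w\to\varepsilon/(1+\omega)$. Thus ground states decay exponentially and $X\to\infty$.

### 3.2 Existence

For $n=3$ existence goes back to [4]. We give a short version of the shooting argument to cover the other dimensions.

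**Lemma 2.** *If $f\in\mathcal F_{k_*}$ and $T<1$, a ground state exists.*

*Proof.* Define $a_0>0$ by $f(a_0^2)=1-\omega$, and take $a=v(0)>a_0$. Then $w>0$ for small $r>0$. Let $I_-$ be the set of $a$ for which $w$ takes a negative value. Let $I_+$ be the set for which the hypothesis of Lemma 1(c) holds. These sets are open, and they are disjoint by that lemma.

Suppose $a$ lies in neither set. A zero of $w$ at $r>0$ would be double, making the solution constant. So $0<w\le T$ and $r_{\max}=\infty$, and $\tau$ eventually decreases to a limit $\tau_\infty$.

If $\tau_\infty>0$, then (3) shows that $w$ is integrable, $w\to0$ and $f(\tau_\infty)=1-\omega$. With $y=\tau-\tau_\infty>0$, we get $w'\ge cy-\nu w/r$ and $y'\le-cw$ for large $r$. Then $q=w/y$ satisfies $q'\ge\frac c2(1+q^2)$ for large $r$, which is impossible. So $\tau_\infty=0$, and the solution is a ground state.

It remains to see that both sets are nonempty. If $a\notin I_+$, Lemma 1(a), applied up to the first zero of $w$ if there is one, gives $S(0)\le S^*$. So large $a$ belong to $I_+$.

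For $a$ near $a_0$ we have $S(0)<1$ and $H(0)<0$. If $a\notin I_-$, Lemma 1(a) and (5) give $H\le H(0)<0$, hence $w<\varepsilon/(1+\omega)<T$. The solution is then a ground state, so $H\to0$, a contradiction. Connectedness of $(a_0,\infty)$ completes the proof. ∎

### 3.3 The core and the tail

We now show that near $\omega=1$ the nonlinearity acts on a scale much shorter than the decay length $1/\varepsilon$. Put $\Gamma(r)=r^d\tau(r)$. The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $n$, unless stated otherwise.

**Lemma 3.** *Let $f\in\mathcal F_k$, $k\ge k_*$, and let $\varepsilon\le\varepsilon_0(n)$. To each ground state one can assign $R\ge1$ with the following properties.*

*(i) $\Gamma$ decreases on $[R,\infty)$, and $\tau(r)\asymp\tau(R)(R/r)^{2d}$ for $R\le r\le1/\varepsilon$.*

*(ii) $\Gamma\lesssim\Gamma(R)$ on $(0,\infty)$. On $[0,cR]$ one has $S\gtrsim R^{-2}$ and $\tau\gtrsim\tau(R)$.*

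*(iii) $\varepsilon R\to0$ as $\varepsilon\to0$, uniformly in $f$ and in the ground state. If $k>k_*$, then $R\le C(n,k)$.*

*Proof. Step 1: a local Pohozaev inequality.* Let $\delta(r)=\varepsilon^2+r^{-2}$ and $r\ge2/\ell$. The function $S$ decreases on $[r/2,r]$. Integrating the first equation of (3) over this interval and using (6), we obtain the first estimate below. The second equation of (3) then gives the other:
$$
S+w^2\lesssim\delta,\qquad r(\log\tau)'=-2X\,(1+O(\delta)). \tag{7}
$$

Set $P=(1+\omega)(r^nH-d\,r^\nu uv)$. By (2) and (5),
$$
P'=-r^\nu\Big[2\varepsilon^2v^2+(1+\omega)\big(dS\tau-nF(\tau)-2Su^2\big)\Big]. \tag{8}
$$
Here $dS\tau-nF\ge\gamma S\tau$, with $\gamma=d-n/(k+1)\ge0$. By (7), $Su^2\lesssim(\varepsilon^4+r^{-4})\tau$. Since $P(\infty)=0$, for small $\varepsilon$ we get
$$
P(r)\ge\int_r^\infty(\varepsilon^2+\gamma S)\tau\,d\mu-C\int_r^\infty\Gamma(s)\,\frac{ds}{s^3},\qquad r\ge2/\ell. \tag{9}
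$$

On the other hand, $F\le(d/n)S\tau$ gives, for all $r>0$,
$$
\frac{P}{r^dv^2}\le\frac dnY-X(d-X)-\varepsilon^2r^2. \tag{10}
$$
Eliminating $Y$ by (4), we find
$$
rX'\ge\frac2dX(d-X)+\frac nd\,\frac{P}{r^dv^2}. \tag{11}
$$
Note that $r^dv^2\asymp\Gamma$.

Fix a large $R_0=R_0(n)\ge4/\ell$. For small $\varepsilon$, (7) shows that
$$
r\ge R_0\ \text{ and }\ X\ge3d/4\quad\Longrightarrow\quad r(\log\Gamma)'\le-d/4. \tag{12}
$$
Let $R$ be the largest $r\ge R_0$ with $X(r)\le3d/4$. If there is none, let $R=R_0$.

*Step 2: the tail.* By (12), $\Gamma$ decreases on $[R,\infty)$. Hence (9) gives $P/(r^dv^2)\ge-Cr^{-2}$ there. By (11), the function $D=d-X$ satisfies
$$
rD'\le-\tfrac32D+Cr^{-2}\qquad\text{wherever }D>0,\ r\ge R.
$$
Together with (6), this yields $-\varepsilon r\le D\le C(R/r)^{3/2}$. By (7), the integral of $|r(\log\tau)'+2d|\,dr/r$ over $[R,1/\varepsilon]$ is bounded. This proves (i).

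*Step 3: the core.* Suppose $R>R_0$. Then $X(R)=3d/4$ and $X'(R)\ge0$, so (4) gives $S(R)\gtrsim\delta(R)$. For $2/\ell\le r\le R$ we have $\tau(r)\ge\tau(R)$. Since $f(s)/s^{2/d}$ is nondecreasing,
$$
\Big(\frac{\tau(r)}{\tau(R)}\Big)^{2/d}\le\frac{S(r)}{S(R)}\lesssim\frac{\delta(r)}{\delta(R)}\le\frac{R^2}{r^2}.
$$
Also $\tau\asymp\tau(2/\ell)$ on $[0,2/\ell]$. Thus $\Gamma\lesssim\Gamma(R)$ everywhere, with a constant independent of $R_0$, and $\tau\gtrsim\tau(R)$ on $[0,R]$. By Lemma 1(a), $S\ge\min(1,S(R))$ on $[0,R]$.

Suppose instead $R=R_0$. Then $\tau\asymp\tau(R)$ on $[0,R]$. The first point $r_*$ where $X=3d/4$ lies in $[3d/8,R_0]$. There $X'\ge0$, so $S(r_*)\gtrsim1$ by (4), and $S\gtrsim1$ on $[0,r_*]$ by Lemma 1(a). This proves (ii).

*Step 4: the size of $R$.* Let $\theta\in(0,1]$. We claim that
$$
\varepsilon^2R^2+\gamma\ge\theta\quad\Longrightarrow\quad R\le C(n,\theta). \tag{13}
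$$
Put $r_\theta=\max(R_0,C\theta^{-1/2})$ with $C$ large. We may assume $R>2r_\theta$.

On $[R/2,R]$ we have $\tau\ge\tau(R)$ and $S\gtrsim R^{-2}$. This interval contributes at least $c\theta\,\Gamma(R)$ to the first integral in (9). The second integral is $O(\Gamma(R)r^{-2})$. Using (ii), we obtain
$$
\frac P{r^dv^2}\gtrsim\theta\ \text{ on }[r_\theta,R/2],\qquad
\frac P{r^dv^2}\ge-CR^{-2}\ \text{ on }[R/2,R].
$$
As $R_0$ is large, (11) gives $X'>0$ at every point of $[r_\theta,R]$ where $X=3d/4$. Since $X(R)=3d/4$, it follows that $0<X\le3d/4$ on this interval. Now (11) gives $rX'\gtrsim\theta$ on $[r_\theta,R/2]$, so $\log(R/2r_\theta)\lesssim1/\theta$. This proves (13).

For each $\theta$ we conclude that $\varepsilon R\le\max(\theta^{1/2},\varepsilon C(n,\theta))$, which gives the first part of (iii). For the second part, take $\theta=\min(\gamma,1)$. ∎

## 4 Instability of solitary waves: general nonlinearities

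### 4.1 A self-adjoint problem for real eigenvalues

For $\lambda>0$, consider the Birman–Schwinger operator
$$
K(\lambda)=B\,L(L^2+\lambda^2)^{-1}B^* .
$$
It is self-adjoint and norm-continuous in $\lambda$. It is compact because $f'(\tau)\rho\to0$ at infinity. Let $\Lambda(\lambda)$ be the maximum of its spectrum.

**Lemma 4.** *A number $\lambda>0$ is an eigenvalue of $\mathcal A_\omega$ if and only if $1$ is an eigenvalue of $K(\lambda)$. If $\Lambda(\lambda)>1$ for some $\lambda>0$, then $\lambda_\omega$ exists and*
$$
\lambda<\lambda_\omega\le\|f'(\tau)\rho\|_\infty .
$$

*Proof.* The eigenvalue equations are $L\eta=\lambda\xi$ and $L\xi+\lambda\eta=B^*g$, where $g=B\xi$. They are equivalent to
$$
\xi=L(L^2+\lambda^2)^{-1}B^*g,\qquad \eta=\lambda(L^2+\lambda^2)^{-1}B^*g,\qquad g=K(\lambda)g .
$$
The rest follows from the continuity of $\Lambda$ and from $\|K(\lambda)\|\le\|f'(\tau)\rho\|_\infty/\lambda$. ∎

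To estimate $\Lambda$ from below, we must control the negative spectrum of $L$. A one-dimensional counterpart of the next lemma is in [9].

**Lemma 5.** *$L$ has no spectrum in $(-\omega,0)$.*

*Proof.* Otherwise $L\xi=(E-\omega)\xi$ for some $E\in(0,\omega)$ and a real eigenfunction $\xi$. It is regular at the origin, so we may take $\xi(0)=(1,0)$. We have
$$
\big(r^\nu(u\xi_1-v\xi_2)\big)'=(\omega-E)\,r^\nu(v\xi_1+u\xi_2).
$$
As long as $|\xi_2|<\xi_1$, the right side is positive, so $\xi_2/\xi_1<w<1$. The ratio cannot descend to $-1$ either, since its derivative there would be $\nu/r+2E>0$. Hence $|\xi_2|<\xi_1$ for all $r$. Then $\langle\phi,\xi\rangle>0$, contradicting orthogonality. ∎

### 4.2 A scalar criterion

The following criterion requires no smallness of the wave.

**Proposition 6.** *Let $b=2/\omega$. Let $\chi(r)$ be real, Lipschitz and compactly supported, with $\int\chi\rho\,d\mu=0$. Put*
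$$
\mathcal D=\int(\chi')^2\rho\,d\mu,\qquad
\mathcal U=\int\frac{2f'(\tau)\tau^2\chi^2}{1+2bf'(\tau)\rho}\,d\mu .
$$
*If $\mathcal U>b\mathcal D$, then $\mathcal A_\omega$ has a positive eigenvalue. For any $\eta$ in the domain of $L$ with $L\eta=\chi\phi$,*
$$
\lambda_\omega^2\ge\frac{\mathcal U-b\mathcal D}{\|\chi\phi\|\,\|\eta\|}. \tag{14}
$$

*Proof.* The function $\xi=\chi\phi$ is orthogonal to $\ker L$, so $\eta$ exists. We have $L\xi=\chi'\,(u,-v)$. Therefore
$$
\langle\xi,L\xi\rangle=0,\qquad\|L\xi\|^2=\mathcal D .
$$
By Lemma 5, every $x$ in the spectrum of $L$ satisfies
$$
|x|\le x+bx^2,\qquad \frac{|x|}{x^2+\lambda^2}\le\frac{x}{x^2+\lambda^2}+b .
$$
The first inequality gives $\langle\xi,|L|\xi\rangle\le b\mathcal D$.

Take $g=(1+2bf'(\tau)\rho)^{-1}B\xi$. Then
$$
\langle B^*g,L\eta\rangle=\|g\|^2+b\|B^*g\|^2=\mathcal U .
$$
The Cauchy–Schwarz inequality yields
$$
\begin{aligned}
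\mathcal U^2&\le\Big\langle B^*g,\frac{|L|}{L^2+\lambda^2}B^*g\Big\rangle\Big(\langle\xi,|L|\xi\rangle+\lambda^2\langle\eta,|L|\eta\rangle\Big)\\
&\le\Big(\langle g,K(\lambda)g\rangle-\|g\|^2+\mathcal U\Big)\Big(b\mathcal D+\lambda^2\|\xi\|\,\|\eta\|\Big).
\end{aligned}
$$
Whenever the last factor is less than $\mathcal U$, we get $\langle g,K(\lambda)g\rangle>\|g\|^2$. Lemma 4 then gives (14). ∎

### 4.3 Instability near the edge of the gap

**Theorem 1.** *Let $3\le n\le6$. There is $\omega_1=\omega_1(n)<1$ with the following property. For every $f\in\mathcal F_{k_*}$ and every $\omega\in(\omega_1,1)$, ground states exist, and the linearization at each of them has real eigenvalues $\pm\lambda_\omega\ne0$. If $f\in\mathcal F_k$ with $k>k_*$, then*
$$
\lambda_\omega\ge c(n,k)>0\qquad\text{for all }\omega\in(\omega_1,1).
$$

*Proof.* Existence is Lemma 2. Let $R$ be as in Lemma 3, and let $y=r/R$. We will choose $M\ge2$ depending only on $n$. By Lemma 3(iii), we can then choose $\omega_1$ so that $2MR\le1/\varepsilon$.

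Consider the measure $d\varrho=\rho(Ry)\,y^\nu dy/\tau(R)$. By Lemma 3,
$$
\varrho([0,1])\lesssim1,\qquad d\varrho\asymp y^{1-d}dy\quad\text{on }[1,2M].
$$
Let $\chi_1$ equal $1$ on $[0,M]$, vanish on $[2M,\infty)$, and be linear in between. Put
$$
\chi_2=(y^2-1)_+\,\chi_1,\qquad \chi=\chi_1-t\chi_2,
$$
where $t$ is fixed by $\int\chi\,d\varrho=0$. Set
$$
a_M=\int_1^My^{3-d}dy,\qquad m_M=1+\int_1^{2M}y^{1-d}dy .
$$
Then $\int\chi_1\,d\varrho\lesssim m_M$, $\int\chi_2\,d\varrho\asymp a_M$ and $\int(\partial_y\chi_2)^2d\varrho\lesssim a_M$. Hence $t\lesssim m_M/a_M$, and
$$
\mathcal D\lesssim\Gamma(R)\Big(M^{-d}+\frac{m_M^2}{a_M}\Big).
$$
For $n=3,4,5,6$, the ratio $m_M^2/a_M$ is of order
$$
\frac1M,\qquad\frac{\log^2M}{M^2},\qquad\frac1M,\qquad\frac1{\log M},
$$
respectively. In each case it tends to zero as $M\to\infty$.

On $0\le r\le cR$ we have $\chi=1$, $\tau f'(\tau)\ge k_*S\gtrsim R^{-2}$ and $\rho\asymp\tau\gtrsim\tau(R)$. Therefore
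$$
\mathcal U\gtrsim R^{n-2}\tau(R)=\Gamma(R),
$$
with a constant independent of $M$. We fix $M$ so large that $b\mathcal D\le\mathcal U/2$ and apply Proposition 6.

Now let $k>k_*$, so that $R\le C(n,k)$. Rescaling the argument of $f$, we may assume $\tau(R)=1$. On $[0,2MR]$, both $|\phi|$ and $1/|\phi|$ are then bounded by $C(n,k)$.

Solve the differential equation $L\tilde\eta=\chi\phi$ with $\tilde\eta(0)=0$. Since $S\le S^*$, Gronwall's inequality gives $|\tilde\eta|\le C(n,k)$ on $[0,2MR]$. Moreover,
$$
r^\nu(v\tilde\eta_2-u\tilde\eta_1)=\int_0^r\chi\rho\,d\mu,
$$
which vanishes for $r\ge2MR$. There $\tilde\eta=c_0\phi$, with $|c_0|\le C(n,k)$. Thus $\eta=\tilde\eta-c_0\phi$ is compactly supported and $\|\eta\|\le C(n,k)$. The lower bound follows from (14). ∎

For $f(s)=s^k$ with $k>k_*$, Lemma 4 and (6) also give $\lambda_\omega\le Ck$. The unstable eigenvalues therefore accumulate at nonzero real points as $\omega\to1$. For small-amplitude waves, the only possible limit points are $0$ and $\pm2i$ [7]. There is no conflict, since by Lemma 3 the waves considered here do not become small.

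## 5 Instability of solitary waves: critical and large powers

### 5.1 The energy-critical power

The Aubin–Talenti function $V_0=(1+2y^2/(nd))^{-d/2}$ solves $-\frac12\Delta V_0=V_0^{1+4/d}$. Put
$$
S_0=V_0^{4/d},\qquad l_-=-\tfrac12\Delta-S_0,\qquad l_+=l_--2k_*S_0 .
$$
We use the following known fact: on radial $L^2$ functions, the operator $\left[\begin{smallmatrix}0&l_-\\-l_+&0\end{smallmatrix}\right]$ has a positive eigenvalue. See [14, Lemma 5.1] for $n\le5$ and [15] for $n\ge6$. Let $e_n$ be the largest such eigenvalue.

**Theorem 2.** *Let $n\ge3$ and $f(s)=s^{k_*}$. For $\omega$ close to $1$, every ground state is linearly unstable. As $\omega\to1$,*
$$
\lambda_\omega=(e_n+o(1))\,S(0),\qquad
S(0)\asymp\begin{cases}(1-\omega)^{1/3},&n=3,\\ \big((1-\omega)\,|\log(1-\omega)|\big)^{1/2},&n=4,\\ (1-\omega)^{1/2},&n\ge5.\end{cases}
$$

*Proof. Step 1: the charge.* Now $\Gamma^{2/d}=r^2S$, so Lemma 3 and (7) give $\Gamma\lesssim\Gamma(R)\asymp1$. At $r=1/\varepsilon$, both $X$ and $Y$ are bounded. Hence (9) and (10) give
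$$
\varepsilon^2\int_{1/\varepsilon}^\infty\tau\,d\mu\lesssim\Gamma(1/\varepsilon)\asymp(\varepsilon R)^d .
$$
Using Lemma 3 on $[0,1/\varepsilon]$, we obtain
$$
\varepsilon^2\int v^2d\mu\asymp(\varepsilon R)^2\int_1^{1/(\varepsilon R)}y^{1-d}dy\longrightarrow0. \tag{15}
$$

*Step 2: the amplitude.* Write $S(0)=\kappa^2$. Lemma 1(a) and (6) give $S\lesssim\kappa^2\lesssim1$. Lemma 3 gives $\kappa\gtrsim1/R$, so $\varepsilon/\kappa\to0$. By (3), on an interval $[0,c/\kappa]$ we have
$$
\tau\asymp\kappa^d,\qquad S\asymp\kappa^2,\qquad w\asymp\kappa^2r .
$$
Thus $\int_0^{c/\kappa}Su^2d\mu\asymp\kappa^2$.

For the critical power, $dS\tau=nF$. Integrating (8) gives
$$
\varepsilon^2\int v^2d\mu=(1+\omega)\int Su^2d\mu .
$$
By (15), $\kappa\to0$. By (7) and $\Gamma\lesssim1$, the region $r\ge c/\kappa$ contributes $O(\kappa^2+\varepsilon^4\int v^2d\mu)$ to the right side. Hence
$$
\varepsilon^2\int v^2d\mu\asymp\kappa^2,\qquad\text{and in particular}\quad\varepsilon R\lesssim\kappa. \tag{16}
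$$

We next show that $R\asymp1/\kappa$. For a small $c'>0$ and $c/\kappa\le r\le c'R$, integration of (8) from the origin gives
$$
P(r)\ge c_1\kappa^2-C\varepsilon^2r^2\ge0 .
$$
Since $X(c/\kappa)\gtrsim1$, inequality (11) implies $X\ge3d/4$ on $[C/\kappa,c'R]$. If this interval is nonempty, (12) gives $\Gamma(c'R)\lesssim(\kappa R)^{-d/4}$. But $\tau(c'R)\ge\tau(R)$, so $\Gamma(c'R)\gtrsim1$. In either case $\kappa R\lesssim1$.

Now (15) and (16) become
$$
\kappa^4\asymp\varepsilon^2\int_1^{\kappa/\varepsilon}y^{1-d}dy,
$$
which gives the stated orders of $S(0)$.

*Step 3: the eigenvalue.* Let $y=\kappa r$, $V=v/v(0)$ and $U=u/(\kappa v(0))$. Then $\hat S:=S/\kappa^2=(V^2-\kappa^2U^2)^{2/d}$, and
$$
V'=-(1+\omega-\kappa^2\hat S)U,\qquad (y^\nu U)'=y^\nu\Big(\hat S-\frac{1-\omega}{\kappa^2}\Big)V .
$$
Hence $V\to V_0$ and $\hat S\to S_0$ locally uniformly. By Lemma 1(a), $\hat S$ is decreasing, so $\hat S\to S_0$ uniformly. It follows that $\kappa^{-1}B\to\sqrt{2k_*S_0}\,(1,0)$ in norm.

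In the variable $y$,
$$
\kappa^{-2}L=\begin{pmatrix}0&\kappa^{-1}(\partial_y+\nu/y)\\-\kappa^{-1}\partial_y&-2\kappa^{-2}\end{pmatrix}-\hat S\sigma_3+\frac{1-\omega}{\kappa^2}.
$$
At nonreal $\zeta$, the resolvent of the first term converges in norm to $(-\frac12\Delta-\zeta)^{-1}\oplus0$. This is the nonrelativistic limit of the free Dirac operator [19, Chapter 6]. The other terms converge uniformly. By the resolvent identity,
$$
K(\kappa^2z)\longrightarrow 2k_*\sqrt{S_0}\;l_-(l_-^2+z^2)^{-1}\sqrt{S_0}
$$
in norm, locally uniformly in $z>0$.

Since $l_-V_0=0$ and $V_0>0$, we have $l_-\ge0$. So the top eigenvalue of the limit is strictly decreasing in $z$. By the argument of Lemma 4, it equals $1$ at $z=e_n$. Also $\|K(\kappa^2z)\|\lesssim1/z$. Lemma 4 now shows that $\lambda_\omega$ exists and that $\lambda_\omega/\kappa^2\to e_n$. ∎

### 5.2 Large powers in three dimensions

Let $n=3$, so that $\ell=\omega$, and put $R_b=T/\omega$. Define a continuous profile $\phi_b$, with $v>0$, by
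$$
\begin{aligned}
&\tau=1,\quad w=\omega r,\quad S=S_b(r)&&\text{for }r<R_b,\\
&v=\mathrm{const}\cdot\frac{e^{-\varepsilon r}}r,\quad w=\frac{\varepsilon+1/r}{1+\omega},\quad S=0&&\text{for }r>R_b .
\end{aligned}
$$
It solves (2) with this potential $S$, and describes a bag of constant scalar density with a free tail. (A different limit, from singular nonlinearities to the M.I.T. bag, is studied in [18].)

Let $Q_b(\omega)=\|\phi_b\|^2$. Let $\omega_\infty$ be the infimum of those $\omega_0$ for which $Q_b'>0$ on $[\omega_0,1)$.

**Theorem 3.** *Let $n=3$. Then $\omega_\infty<20/21$. For every $\omega_0\in(\omega_\infty,1)$ there is $k_0$ such that all ground states with $f\in\mathcal F_{k_0}$ and $\omega\in[\omega_0,1)$ have a positive eigenvalue.*

*Proof. Step 1: the slope of $Q_b$.* Introduce $x>1$ by $1/\omega=x+1/x-1$. Then $T=x/\sqrt{1+x^2}$. Outside the bag, $(r^2uv)'=-r^2[(1-\omega)v^2+(1+\omega)u^2]$, which expresses the integral of $u^2$ through that of $v^2$. We find
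$$
Q_b=\frac{T^3}{\omega^3}\Big(j(x)+\frac{x^2}{x-1}\Big),\qquad j(x)=\int_0^1t^2\,\frac{1+T^2t^2}{1-T^2t^2}\,dt .
$$
Differentiation gives
$$
\frac{\omega^3(x-1)^2}{xT^3}\frac{dQ_b}{dx}
=\frac{(x-1)^2(1+2x^2)}{x^2(1+x^2)}+\frac{3(x-1)}{1+x^2}+(x-2)
+\frac{3(x^2-1)}{x^2-x+1}\Big[\frac{(x-1)^2}{x^2}\,j+x-1\Big].
$$
By convexity of the fraction in $t^2$, we have $j\le\frac13+\frac25x^2<1$ for $x\le5/4$. With $j$ replaced by $1$, each of the four terms increases on $[1,5/4]$. At $x=5/4$ their sum is
$$
\frac{66}{1025}+\frac{12}{41}-\frac34+\frac{261}{700}<0 .
$$
Since $\omega$ decreases with $x$ and equals $20/21$ at $x=5/4$, we get $\omega_\infty<20/21$.

*Step 2: convergence to the bag.* Suppose the second assertion fails. Then there are $k_i\to\infty$, $f_i\in\mathcal F_{k_i}$ and ground states $\phi_i$ without positive eigenvalues, whose frequencies converge to some $\omega\ge\omega_0$. By Theorem 1, $\omega<1$.

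Rescale the argument of $f_i$ so that $\max\tau_i=1$. Then $S_i\le C\tau_i^{k_i}$. By (3) and (6), along a subsequence $w_i$ and $\log\tau_i$ converge locally uniformly, and $S_i\rightharpoonup S$ weakly-$*$ in $L^\infty$. The limit solves (2) and (3), and $S=0$ where $\tau<1$.

By Lemma 1(a), either $\tau_i(0)=1$ or $S_i(0)>1$. In both cases $\tau_i(0)\to1$. Hence the limit $\tau$ is nonincreasing, and $\{\tau=1\}$ is an interval from $0$ to some $R'\le\infty$. On it, (3) forces $w\equiv0$ or $w\equiv\omega r$.

If $R'=\infty$, then $w\equiv0$ and $S\equiv1-\omega$. The $S_i$ decrease for $r\ge1/\omega_i$, so $S_i(2/\omega)\to1-\omega$. By (5), $H_i$ then decreases to zero on $[2/\omega,\infty)$ for large $i$. This is impossible, since $F_i(\tau_i)\le C/k_i$ gives $H_i(2/\omega)\to\omega-1<0$.

Thus $R'<\infty$. For $r>R'$ the limit is a bounded free solution, so $w=(\varepsilon+1/r)/(1+\omega)$. Continuity of $w$ forces $R'>0$, $w=\omega r$ inside, and $R'=R_b$. The limit is therefore $\phi_b$.

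*Step 3: a test function for the bag.* In this step $\phi=\phi_b$, and $L$ is the corresponding operator. Write $\xi=\alpha\phi+\zeta\sigma_1\phi$ with scalar functions $\alpha,\zeta$. Taking pointwise products with $\phi$ and $\sigma_1\phi$ shows that the equation $L\xi=\phi+h\sigma_3\phi$ is equivalent to
$$
(r^2\tau\zeta)'=r^2(\rho+h\tau),\qquad \tau\alpha'=\Omega\zeta-2uv,\qquad \Omega:=\frac{4uv}r-2\omega\rho. \tag{17}
$$
For solutions in the domain of $L$, integration by parts gives
$$
\langle L\xi,\xi\rangle=J(\zeta):=\int(4uv\zeta-\Omega\zeta^2)\,d\mu .
$$

The function $\partial_\omega\phi=\alpha_0\phi+\zeta_0\sigma_1\phi$ solves (17) on each side of $R_b$, with $h=0$ outside. Here $\alpha_0=\partial_\omega\tau/(2\tau)$ vanishes inside. It also vanishes at $R_b+0$, because $\tau(R_b)=1$ for all $\omega$ and $\tau'(R_b)=0$ by (3). Since $\rho$ is continuous at $R_b$, integration by parts on $(R_b,\infty)$ gives
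$$
\tfrac12Q_b'(\omega)=\int(\alpha_0\rho+2uv\zeta_0)\,d\mu=J(\zeta_0).
$$
So $J(\zeta_0)>0$.

The function $\zeta_0$ may jump at $R_b$. Modify it on a short interval to the left of $R_b$ to get a Lipschitz $\zeta$ with $J(\zeta)>0$. Define $h$ and $\alpha$ by (17), with $\alpha(R_b)=0$. Then $h$ is bounded and supported in $[0,R_b]$. The function $\xi$ equals $\partial_\omega\phi$ outside the bag and belongs to the domain of $L$.

Put $g=h\sigma_3\phi=L\xi-\phi$. As $\lambda\to0$,
$$
\langle g,L(L^2+\lambda^2)^{-1}g\rangle\longrightarrow\langle L\xi,\xi\rangle>0 .
$$
Fix $\lambda>0$ for which the left side is positive.

*Step 4: return to finite powers.* Let $G_i=S_ih/(S_b\sqrt{2f_i'(\tau_i)})$ on $[0,R_b]$, and $G_i=0$ elsewhere. Since $\tau_if_i'(\tau_i)\ge k_iS_i$, we have $\|G_i\|^2=O(1/k_i)$. On the other hand,
$$
g_i:=B_i^*G_i=(S_i/S_b)\,h\,\sigma_3\phi_i\rightharpoonup g .
$$
The functions $(L_i-i\lambda)^{-1}g_i$ are bounded in $H^1$. By local compactness and uniqueness of the limit, they converge in $L^2_{\rm loc}$ to $(L-i\lambda)^{-1}g$. All $g_i$ are supported in $[0,R_b]$, so
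$$
\langle G_i,K_i(\lambda)G_i\rangle\longrightarrow\langle g,L(L^2+\lambda^2)^{-1}g\rangle>0 .
$$
Hence $\Lambda_i(\lambda)\to\infty$. By Lemma 4, $\phi_i$ has a positive eigenvalue for large $i$, a contradiction. ∎

## 6 Dynamics

The passage from linear to orbital instability was left open in [1, Section 4.1] and [2]. An orbital instability of a different kind, conditional on spectral hypotheses, is proved in [17]. For the eigenvalues found above, Grenier's method of high-order approximate solutions [16] applies.

**Theorem 4.** *In the setting of Theorem 1, 2 or 3, assume that $f$ is defined and smooth on $\mathbb R$, as for $f(s)=s^k$ with $k\in\mathbb N$. Fix a ground state $\phi$ covered by that theorem and an integer $s>n/2$. There is $c_0>0$ such that, for every small $\theta>0$, equation (1) has a solution $\psi\in C([0,t_\theta],H^s)$ with*
$$
\|\psi(0)-\phi\|_{H^s}=O(\theta),\qquad
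\inf_{\vartheta\in\mathbb R,\ x_0\in\mathbb R^n}\|\psi(t_\theta)-e^{i\vartheta}\phi(\cdot-x_0)\|_{L^2}\ge c_0 ,
$$
*where $t_\theta=\lambda_\omega^{-1}\log(1/\theta)+O(1)$.*

*Proof.* Here constants may depend on $f$, $\phi$ and $s$. Write $\psi=e^{-i\omega t}(\phi+z)$ and $\lambda=\lambda_\omega$. In the Wakano class, viewed as a real space,
$$
\dot z=\mathcal A_\omega z+\mathcal N(z).
$$
By elliptic regularity, $\phi$ belongs to all Sobolev spaces, and so does a real eigenvector $z_1$ for $\lambda$. The map $\mathcal N$ is smooth on $H^s$ and vanishes to second order at $0$.

The operator $\mathcal A_\omega$ is a relatively compact perturbation of a skew-adjoint one. So $j\lambda-\mathcal A_\omega$ is Fredholm of index zero. For $j\ge2$ it is injective, because $\lambda$ is the largest positive eigenvalue, and hence invertible.

Let $q=\theta e^{\lambda t}$. Matching powers of $q$, we find $z_2,\dots,z_J$ such that $z^{\rm app}=\sum_{j=1}^Jq^jz_j$ solves the equation up to $O(q^{J+1})$ in $H^s$.

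Let $z$ be the exact solution with the same initial value, and let $E=\|z-z^{\rm app}\|_{H^s}$. The free evolution preserves the $H^s$ norm. Thus, while $E\le q\le1$,
$$
\dot E\le(C_0+C_Jq)E+C_Jq^{J+1},
$$
with $C_0$ independent of $J$. Choose $J\ge2$ with $(J+1)\lambda>C_0+2$. Gronwall's inequality and continuation show that the solution exists, with $E\le C_Jq^{J+1}$, until $q$ reaches a small $q_0$ independent of $\theta$. At that time $z=q_0z_1+O(q_0^2)$.

Near $\phi$, the orbit under phase rotations and translations is a smooth submanifold of $L^2$. Its tangent space lies in the kernel of the full linearization, so it does not contain $z_1$. For small $q_0$, the distance from $\phi+z$ to the orbit is therefore at least $cq_0$. ∎

## 7 Summary and outlook

In dimensions three to six, the instability of Soler ground states near $\omega=m$ persists at and above the energy-critical power, on a frequency interval independent of the nonlinearity. The growth rate changes at that power. In three dimensions it is $O(m-\omega)$ for $2/3<k<2$ by the earlier results, of order $(m-\omega)^{1/3}$ for $k=2$, and of order one for $k>2$.

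Several questions remain open. We have not treated supercritical powers for $n\ge7$. There $a_M$ stays bounded in the proof of Theorem 1, and the NLS results of [13] suggest that the answer may depend on the nonlinearity. We have not computed $\omega_1(n)$. Finally, we do not prove that the threshold $\omega_\infty$ is sharp. Stability below it would require control of complex eigenvalues and of perturbations outside the Wakano class.
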